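\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{question}[Th]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Fact}[Th]{Fact}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GQ}{\mathrm{G}_{\Q,\{p\}}}
\newcommand{\GK}{\mathrm{G}_{K,\{p\}}}

\title{Galois representations ramified at one prime from three matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\geq 5$ be a prime and $n>1$. We give a short construction of infinitely many representations $\operatorname{Gal}(\bar{\Q}/\Q)\rightarrow \GL_n(\Z_p)$, unramified outside $p$ and $\infty$, whose images contain the kernel of $\SL_n(\Z_p)\rightarrow\SL_n(\F_p)$. This contains a theorem of A.~Ray, in which the level is $p^4$ and $p$ is exponentially large in terms of $n$ and the index of irregularity. The image is prescribed in advance. It is generated by a matrix built from one Jordan block, two elementary matrices and a finite diagonal group.
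\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, and let $\GQ$ be the Galois group of the maximal extension $\Q_{\{p\}}$ of $\Q$ unramified outside $p$ and $\infty$. Cusp forms of level one supply two-dimensional representations of this group with large image. In higher dimensions, the familiar geometric examples preserve a bilinear form up to scalars, so their images are far from open in $\GL_n$. For $m\geq 1$, put
\[\U_m:=\ker\left(\SL_n(\Z_p)\rightarrow \SL_n(\Z/p^m)\right).\]

\begin{question}
For which $p$ and $n$ does the image of some continuous representation $\GQ\rightarrow\GL_n(\Z_p)$ contain a group $\U_m$? How small can $m$ be?
\end{question}

Greenberg \cite{greenberg} found such representations for regular primes $p\geq 4\lfloor n/2\rfloor+1$, and Cornut and J.~Ray \cite{cornutray} extended his method to other groups. A.~Ray \cite{ray1} reached irregular primes by deformation theory, with $m=4$ (Theorem \ref{ray} below), and Tang \cite{tang} carried that argument over to reductive groups. Maire \cite{maire} treated all odd $p$ and all $n$, allowing ramification at $2$ when $p\equiv 1\bmod 4$; Lim and Maire \cite{limmaire} refined this construction. Ramification at $2$ is avoided in \cite{ray2} for $p\geq 7$ under a weak form of Vandiver's conjecture. It is avoided for all odd $p$ in \cite{ray3}, by means of relative deformation theory and Iwasawa theory. In the main results of the last four papers, $m$ is either unspecified or grows with $n$. We prove the following.

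\begin{Th}\label{main}
Let $p\geq 5$ be a prime and $n>1$. Then $\GQ$ has infinitely many pairwise non-isomorphic continuous representations into $\GL_n(\Z_p)$ whose images are open and contain $\U_1$.
\end{Th}

Let $e_p$ be the number of non-zero eigenspaces in the mod-$p$ class group of $\Q(\mu_p)$ (see Section \ref{s3}). Since $\U_4\subset\U_1$, the main theorem of \cite{ray1} is a special case.

\begin{Th}[A.~Ray]\label{ray}
Let $n>1$ and $e\geq 0$. If $p\geq 2^{n+2+2e}+3$ is a prime with $e_p\leq e$, then infinitely many continuous representations $\GQ\rightarrow\GL_n(\Z_p)$ have image containing $\U_4$.
\end{Th}

The proof in \cite{ray1} selects $n$ characters whose $n(n-1)$ ratios are distinct and unobstructed. It then modifies a lift modulo $p^2$, lifts to $\Z_p$, and bounds the image from below by following Lie brackets through four congruence levels. We instead write the image down first. It involves only three characters, whatever $n$ is, and it contains $\U_1$ by row reduction. Both the choice of the $n$ characters and the Lie algebra computation disappear. For Theorem \ref{ray} the arithmetic input is the same as in \cite{ray1}: the relation between $H^2$ and the class group, the Euler characteristic formula, and \cite[Proposition 6.16]{washington}. Herbrand's theorem and the reflection theorem are used only to pass to all $p\geq 5$.

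Several ideas are borrowed. Realizing a prescribed pro-$p$ group by way of its Frattini quotient is Greenberg's method, and Maire adapted it to Galois groups that are not free by solving successive embedding problems, as we do in Lemma \ref{lift}. Our elementary matrices are two of the standard generators of the pro-$p$ Iwahori subgroup, the group used in \cite{greenberg,cornutray}. Lim and Maire use a decomposition into two blocks, in which one generator moves another through the off-diagonal blocks. They work in the Lie algebra with a diagonal generator, and lose powers of $p$ as $n$ grows. What we add is the choice of generators in Definition \ref{defP}, which avoids this loss and needs only characters that are unobstructed for every $p\geq5$.

\section{The global lifting problem}\label{s2}

Fix a prime $p\geq 5$ and $n>1$. Put $K:=\Q(\mu_p)$ and $\Delta:=\operatorname{Gal}(K/\Q)$, and let $\GK$ be the kernel of $\GQ\rightarrow\Delta$. Let $\bar{\chi}:\Delta\rightarrow\F_p^\times$ be the mod-$p$ cyclotomic character and $\omega:\Delta\rightarrow\Z_p^\times$ its Teichm\"uller lift. We write $\F_p(i)$ for $\F_p$ with the action of $\bar{\chi}^i$. For $i\neq j$, let $E_{i,j}(a)$ be the elementary matrix with $a$ in position $(i,j)$.

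The construction depends on an integer $s\geq 1$, which serves to produce infinitely many examples, and an odd integer $k$ with $0<k<\frac{p-1}{2}$. For Theorem \ref{main} we will take $k=1$.

\begin{Def}\label{defP}
Let $J$ be the upper triangular Jordan block of size $n-1$ with eigenvalue $1$. Let $P$ be the closed subgroup of $\GL_n(\Z_p)$ generated by
\[T:=(1+p^s)\begin{pmatrix}J&0\\0&1\end{pmatrix},\qquad X:=E_{n-1,n}(1),\qquad Y:=E_{n,1}(p).\]
\end{Def}

The generators are upper unitriangular modulo $p$, so $P$ is a pro-$p$ group. Let $\delta\in\Delta$ act on $n\times n$ matrices through conjugation by
\[d(\delta):=\operatorname{diag}\left(1,\dots,1,\omega(\delta)^{-k}\right).\]
Its effect on the generators is
\begin{equation}\label{eigen}
T\mapsto T,\qquad X\mapsto X^{\omega(\delta)^{k}},\qquad Y\mapsto Y^{\omega(\delta)^{-k}}.
\end{equation}
Hence $\Delta$ acts on $P$, and $(h,\delta)\mapsto h\,d(\delta)$ is a representation of $\Gamma:=P\rtimes\Delta$. Let $\Phi:=\overline{P^p[P,P]}$ be the Frattini subgroup of $P$, and let $V:=P/\Phi$, a finite $\F_p$-vector space. The proof has three steps.
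\begin{enumerate}
\item Homomorphisms $\GQ\rightarrow V\rtimes\Delta$ over $\Delta$ lift to $\Gamma$, provided that three cohomology groups vanish (Lemma \ref{lift}).
\item The group $P$ contains $\U_1$ (Lemma \ref{big}).
\item There is a surjection $\GQ\rightarrow V\rtimes\Delta$ over $\Delta$, and the three groups vanish for a suitable $k$ (Section \ref{s3}).
\end{enumerate}
We use two standard facts about profinite groups; see \cite[\S\S 3.5 and 3.9]{NSW}.

\begin{Fact}\label{obstruction}
Let $M$ be an abelian normal subgroup of a finite group $Q$, and let $\phi:\GQ\rightarrow Q/M$ be a continuous homomorphism. Let $\GQ$ act on $M$ through $\phi$. If $H^2(\GQ,M)=0$, then the pulled-back extension of $\GQ$ by $M$ splits, so $\phi$ lifts to a continuous homomorphism into $Q$.
\end{Fact}

\begin{Fact}[Burnside's basis theorem]\label{burnside}
The only closed subgroup of $P$ that maps onto $V$ is $P$ itself.
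\end{Fact}

\begin{Lemma}\label{lift}
Assume that $H^2(\GQ,\F_p(i))=0$ for $i\in\{0,k,-k\}$. Let $\phi_1:\GQ\rightarrow V\rtimes\Delta$ be a continuous homomorphism inducing the natural map to $\Delta$. Then $\phi_1$ lifts to a continuous homomorphism $\phi:\GQ\rightarrow\Gamma$.
\end{Lemma}

\begin{proof}
Let $R\subset M_n(\Z_p)$ consist of the matrices that are strictly upper triangular modulo $p$, and let $R^m$ be the $\Z_p$-span of the products of $m$ elements of $R$. Then $R$ is $\Delta$-stable, $R^2\subseteq R$, and $R^n\subseteq pM_n(\Z_p)\subseteq R$. Thus the groups
\[N_m:=\Phi\cap(\Id+R^m)\qquad (m\geq 1)\]
form a decreasing chain of open normal subgroups of $\Gamma$ with trivial intersection. Since $P\subseteq \Id+R$, we have $N_1=\Phi$ and $\Gamma/N_1=V\rtimes\Delta$.

The map $\Id+a\mapsto a$ embeds $N_m/N_{m+1}$, equivariantly for $\Gamma$, in the $\F_p$-vector space $R^m/R^{m+1}$, on which $P$ acts trivially. On the standard basis of $M_n(\Z_p)$, the group $\Delta$ acts by the characters $1$, $\omega^k$ and $\omega^{-k}$. As $p\nmid|\Delta|$, the subquotient $N_m/N_{m+1}$ is therefore a direct sum of copies of $\F_p(0)$, $\F_p(k)$ and $\F_p(-k)$. Hence $H^2(\GQ,N_m/N_{m+1})=0$. By Fact \ref{obstruction}, we can lift $\phi_1$ successively to $\Gamma/N_2,\Gamma/N_3,\dots$, and so to $\Gamma=\varprojlim\Gamma/N_m$.
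\end{proof}

\begin{Lemma}\label{big}
The group $P$ contains $\U_1$, and $\det P=1+np^s\Z_p$. In particular, $P$ is open in $\GL_n(\Z_p)$.
\end{Lemma}

\begin{proof}
For a column $v$ and a row $w$ in $\Z_p^{n-1}$, put
\[x(v):=\begin{pmatrix}\Id&v\\0&1\end{pmatrix},\qquad y(w):=\begin{pmatrix}\Id&0\\pw&1\end{pmatrix}.\]
Then $Tx(v)T^{-1}=x(Jv)$ and $T^{-1}y(w)T=y(wJ)$. So the columns $v$ with $x(v)\in P$ form a closed subgroup of $\Z_p^{n-1}$ that is stable under $J-\Id$. It contains the last basis vector, since $X\in P$. Repeated application of $J-\Id$ gives the other basis vectors, so $P$ contains every $x(v)$. Starting from $Y$ and the first basis row, we find in the same way that $P$ contains every $y(w)$.

Let $a\in\Z_p$. We have just seen that $E_{i,n}(a)$ and $E_{n,i}(pa)$ lie in $P$ for $i<n$. For distinct $i,j<n$, the commutator of $E_{i,n}(a)$ and $E_{n,j}(p)$ is $E_{i,j}(pa)$. Hence $E_{i,j}(pa)\in P$ for all $i\neq j$. Next, put $u:=1+pa$ and read the identity
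\[\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}1&0\\p&1\end{pmatrix}
=\begin{pmatrix}1&0\\p/u&1\end{pmatrix}\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}\begin{pmatrix}1&a/u\\0&1\end{pmatrix}\]
in rows and columns $i$ and $n$. The four elementary factors lie in $P$, so the diagonal factor does too. Multiplying such factors for $i=1,\dots,n-1$, we obtain every diagonal matrix in $\U_1$.

A matrix in $\U_1$ has units on the diagonal and multiples of $p$ elsewhere. Row reduction by the matrices $E_{i,j}(pa)$ therefore takes it to a diagonal matrix in $\U_1$. This proves that $\U_1\subseteq P$.

Finally, $\det P$ is topologically generated by $(1+p^s)^n$, so it equals $1+np^s\Z_p$. The closed subgroup $P$ thus has finite index in $\GL_n(\Z_p)$, and is open.
\end{proof}

\section{Proof of the main results}\label{s3}

Let $\Cl$ be the class group of $K$ tensored with $\F_p$, and let $\Cl(\bar{\chi}^i)$ be the subspace on which $\Delta$ acts by $\bar{\chi}^i$. Thus $e_p$ counts the residues $i$ modulo $p-1$ with $\Cl(\bar{\chi}^i)\neq 0$. By \cite[Proposition 6.16]{washington},
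\begin{equation}\label{zeroone}
\Cl(\bar{\chi}^0)=\Cl(\bar{\chi}^1)=0.
\end{equation}
The next lemma is well known.

\begin{Lemma}\label{cohomology}
Let $i$ be an integer.
\begin{enumerate}
\item The group $H^2(\GQ,\F_p(i))$ is isomorphic to $\Cl(\bar{\chi}^{1-i})$.
\item If $i=0$ or $i$ is odd, then $H^1(\GQ,\F_p(i))\neq 0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\mathcal{O}:=\Z[\mu_p,1/p]$. Kummer theory gives a $\Delta$-equivariant exact sequence
\[0\rightarrow \operatorname{Pic}(\mathcal{O})\otimes\F_p\rightarrow H^2(\GK,\mu_p)\rightarrow \operatorname{Br}(\mathcal{O})[p]\rightarrow 0,\]
where $\operatorname{Br}(\mathcal{O})$ is the group of Brauer classes of $K$ that split at all finite primes not dividing $p$ (cf.\ \cite[Proposition 8.3.11]{NSW}). The field $K$ has no real place and only one prime above $p$. Since the local invariants of a Brauer class sum to zero, $\operatorname{Br}(\mathcal{O})=0$. The prime above $p$ is principal, so $\operatorname{Pic}(\mathcal{O})$ is the class group of $K$. Hence $H^2(\GK,\mu_p)\simeq\Cl$. As $p\nmid|\Delta|$, we get
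\[H^2(\GQ,\F_p(i))\simeq H^2(\GK,\F_p(i))^{\Delta}\simeq\left(\Cl\otimes\F_p(i-1)\right)^{\Delta}\simeq\Cl(\bar{\chi}^{1-i}).\]

For the second part, put $M:=\F_p(i)$ and $h^j:=\dim H^j(\GQ,M)$. The global Euler characteristic formula \cite[Theorem 8.7.4]{NSW} reads
\[h^1=h^0+h^2+\dim M^-,\]
where $M^-$ is the $(-1)$-eigenspace of complex conjugation. If $i=0$ then $h^0=1$, and if $i$ is odd then $\dim M^-=1$.
\end{proof}

\begin{Th}\label{criterion}
Suppose that some odd integer $k$ with $0<k<\frac{p-1}{2}$ satisfies
\[\Cl(\bar{\chi}^{1-k})=\Cl(\bar{\chi}^{1+k})=0.\]
Then the conclusion of Theorem \ref{main} holds for $p$ and every $n>1$.
\end{Th}

\begin{proof}
Fix $s\geq 1$ and form $P$, $V$ and $\Gamma$ as in Section \ref{s2}. The images of $T$, $X$ and $Y$ span $V$. By \eqref{eigen}, the group $\Delta$ acts on them by $1$, $\bar{\chi}^k$ and $\bar{\chi}^{-k}$, and these characters are distinct because $0<2k<p-1$. Hence
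\[V\simeq\bigoplus_{i\in I}\F_p(i)\qquad\text{for some }I\subseteq\{0,k,-k\}.\]
By Lemma \ref{cohomology}(2), there is a continuous cocycle $f:\GQ\rightarrow V$ each of whose components has a non-zero cohomology class. Since $p\nmid|\Delta|$, each component remains non-zero on $\GK$. The restriction of $f$ to $\GK$ is a homomorphism satisfying $f(ghg^{-1})=g\cdot f(h)$ for $g\in\GQ$. Its image is thus a $\Delta$-submodule of $V$ that projects onto every summand. The summands are pairwise non-isomorphic, so $f(\GK)=V$.

Define a homomorphism $\phi_1:\GQ\rightarrow V\rtimes\Delta$ by $\phi_1(g):=(f(g),g|_K)$. Lemma \ref{cohomology}(1), together with \eqref{zeroone} and the hypothesis, shows that $H^2(\GQ,\F_p(i))=0$ for $i\in\{0,k,-k\}$. By Lemma \ref{lift}, the map $\phi_1$ lifts to $\phi:\GQ\rightarrow\Gamma$. The closed subgroup $\phi(\GK)$ of $P$ maps onto $V$, so it equals $P$ by Fact \ref{burnside}.

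Let $\rho_s$ be the composite of $\phi$ with $\Gamma\rightarrow\GL_n(\Z_p)$. Then $\rho_s(\GK)=P$, so by Lemma \ref{big} the image of $\rho_s$ is open and contains $\U_1$. The group $\det\rho_s(\GK)=1+np^s\Z_p$ determines $s$. Hence no two of $\rho_1,\rho_2,\dots$ are isomorphic, even over $\bar{\Q}_p$.
\end{proof}

We first deduce Ray's theorem directly, by counting.

\begin{proof}[Proof of Theorem \ref{ray}]
The number of odd $k$ with $0<k<\frac{p-1}{2}$ is $\lfloor\frac{p-1}{4}\rfloor\geq 2^{n+2e}>e_p$. The corresponding pairs $\{\bar{\chi}^{1-k},\bar{\chi}^{1+k}\}$ are disjoint. So for at least one $k$ both eigenspaces vanish, and Theorem \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{criterion} with $k=1$, which is less than $\frac{p-1}{2}$ since $p\geq 5$. In view of \eqref{zeroone}, we need only the classical fact that $\Cl(\bar{\chi}^2)=0$. Let $i$ be even with $2\leq i\leq p-3$. The reflection theorem \cite[Theorem 10.9]{washington} gives $\dim\Cl(\bar{\chi}^{i})\leq\dim\Cl(\bar{\chi}^{p-i})$. By Herbrand's theorem \cite[Theorem 6.17]{washington}, we have $\Cl(\bar{\chi}^{p-i})=0$ unless $p$ divides the numerator of the Bernoulli number $B_i$. Since $B_2=1/6$, it follows that $\Cl(\bar{\chi}^2)=0$.
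\end{proof}

\end{document}
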